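\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\oo{\mathfrak{o}}
\newcommand\p{\mathfrak{p}}
\newcommand\OO{\mathfrak{O}}
\newcommand\PP{\mathfrak{P}}
\newcommand\f{\mathfrak{f}}
\newcommand\HH{\mathcal{H}}
\newcommand\M{\mathcal{M}}
\newcommand\X{\mathcal{X}}
\newcommand\W{\mathcal{W}}
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\La{\Lambda}
\newcommand\ot{\otimes}
\newcommand\op{\oplus}
\newcommand\bs{\backslash}
\newcommand\N{\mathrm{N}}
\newcommand\SO{\mathrm{SO}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGSp{\mathrm{PGSp}}
\newcommand\ord{\operatorname{ord}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\pr{\operatorname{pr}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Newforms for special Bessel models of odd orthogonal groups}
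\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okazaki gave a newform theory for the special Bessel models of Saito--Kurokawa representations of $\PGSp_4$ over a $p$-adic field. We extend its nonsplit case to every irreducible representation with such a model, for $\SO_{2n+1}$ and its inner form in every rank $n\ge2$. The quadratic extension is arbitrary, and may be wildly ramified. The newform occurs at the conductor, is unique up to scalars, is a test vector, and computes the $L$- and $\ep$-factors. We also determine the dimension of the oldforms at every level for every irreducible representation that has a nonsplit paramodular vector, whether or not it has a Bessel model.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A newform theory singles out one vector in a representation, from which the local factors can be read. For Whittaker models such a theory is due to Casselman \cite{C} for $\GL_2$ and to Roberts and Schmidt \cite{RS} for $\PGSp_4$. Gross \cite{Gr} proposed an extension to split $\SO_{2n+1}$, which has been studied by Tsai \cite{Ts} and Cheng \cite{Ch}; see also \cite{An} for representations of Saito--Kurokawa type.

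The Fourier coefficients of Siegel modular forms lead instead to Bessel models, which also exist for many nongeneric representations. In rank one the corresponding newforms are the test vectors of Gross and Prasad \cite{GP}. In higher rank, explicit test vectors are known for unramified representations \cite{Su,BFF} and for representations of $\mathrm{GSp}_4$ with Siegel vectors of square-free level \cite{PS}. The closest earlier work is that of Okazaki \cite{O}. He introduced nonsplit paramodular subgroups of $\mathrm{GSp}_4$ and obtained newforms of arbitrary conductor for Saito--Kurokawa representations. In this article we remove the restrictions on the representation and on the rank.

Let $F$ be a finite extension of $\mathbb Q_p$, where $p$ is any prime. Write $\oo$, $\p=\varpi\oo$ and $q$ for its integers, its prime ideal and its residue cardinality. Let $\psi$ be an additive character of conductor $\oo$. Let $E/F$ be a quadratic field extension, with integers $\OO$, prime ideal $\PP=\varrho\OO$, residue degree $\f$, different $\PP^d$, norm $\N$ and quadratic character $\chi_E$. Fix $\kappa\in\{0,1\}$, and choose $\delta\in F^\times$ and $y_0\in E$ such that
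\begin{equation}\label{eq:delta}
\ord\delta=\kappa-d,\qquad \delta+\N(y_0)\in\oo,\qquad \chi_E(-\delta)=(-1)^\kappa.
\end{equation}
This is possible because $\chi_E$ has conductor $\p^d$. For $n\ge2$ put
\[
V=E\op Fz\op\bigoplus_{i=1}^{n-1}(Fe_i\op Ff_i),\qquad
Q\Big(x+cz+\sum_i(a_ie_i+b_if_i)\Big)=\N(x)+\delta c^2+\sum_i a_ib_i,
\]
and $(x,y)=Q(x+y)-Q(x)-Q(y)$. The group $G=\SO(V)$ is split if $\kappa=0$, and is the nonsplit inner form if $\kappa=1$.

Let $T=\SO(E)$, and let $U$ be the unipotent radical of the stabilizer of the flag defined by $e_1,\dots,e_{n-1}$. A \emph{special Bessel functional} on a representation $\pi$ of $G$ is a nonzero linear form $B$ with $B(tuv)=\psi_U(u)B(v)$ for $t\in T$ and $u\in U$, where
\[
\psi_U(u)=\psi\Big(\sum_{i=1}^{n-2}(ue_{i+1},f_i)+\frac{(uz,f_{n-1})}{2\delta}\Big).
\]

For $m\ge0$ consider the lattice
\[
L_m=\PP^m\op\p^{\f m}(z+y_0)\op\bigoplus_{i=1}^{n-1}(\oo e_i\op\p^{\f m}f_i).
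\]
Let $L_m^\vee$ be its dual for the form $\varpi^{-\f m}(\ ,\ )$. Define the \emph{nonsplit paramodular group} $K_m$ by
\[
K(L_m)=\{g\in G\mid (g-1)L_m^\vee\subset L_m\},\qquad K_m=T\,K(L_m).
\]
There is one \emph{exceptional case}: if $E$ is ramified and $\kappa=m=0$, then $T$ does not preserve $L_0$, and we let $K_0$ be the hyperspecial group $K(L_0)$. The \emph{Atkin--Lehner element} $\imath\in G$ is the Galois conjugation on $E$ and $-1$ on $E^\perp$. It preserves $L_m$ and normalizes $K_m$. When $G=\PGSp_4(F)$, the group $K(L_m)$ is the image of Okazaki's group of principal level $m$. It contains $T$ when $E$ is unramified.

Write $L(s,\pi)$ and $\ep(s,\pi,\psi)=\ep_\pi q^{N_\pi(1/2-s)}$ for the factors of the $2n$-dimensional Langlands parameter of $\pi$, and put
\[
M_\pi=\frac{N_\pi-\kappa}{\f}.
\]
For $a\in F^\times$ let $\hat a$ multiply $e_1$ by $a$ and $f_1$ by $a^{-1}$.

\begin{thm}\label{thm:1}
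Let $\pi$ be an irreducible smooth representation of $G$ with a special Bessel functional $B$. Then $M_\pi$ is a nonnegative integer, and
\[
\pi^{K_m}=0\quad(m<M_\pi),\qquad \dim\pi^{K_{M_\pi}}=1.
\]
A nonzero $v\in\pi^{K_{M_\pi}}$ satisfies $B(v)\ne0$, $\imath v=(-1)^\kappa\ep_\pi v$, and
\begin{equation}\label{eq:zeta}
\int_{F^\times}B(\hat av)\,|a|^{s-n+\frac12}\,d^\times a=B(v)\,\frac{L(s,\pi)}{\zeta_E(s+\frac12)}.
\end{equation}
\end{thm}

Here $\oo^\times$ has volume one. No temperedness, unitarity or genericity of the parameter is assumed. Proposition \ref{prop:bessel} gives the Bessel function of $v$ on the whole torus $(F^\times)^{n-1}$.

The second result does not assume a Bessel model. Put $X=q^{-s}$ and $A(X)=L(s+\frac12,\pi)^{-1}$. Let $A_E=A$ if $E$ is unramified, and $A_E=(1+X)A$ if $E$ is ramified. Let $\partial_\pi$ be the largest number of polynomials of the form $1-aX+X^2$, $a\in\C$, whose product divides $A_E$.

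\begin{thm}\label{thm:2}
Let $\pi$ be an irreducible smooth representation of $G$ such that $\pi^{K_m}\neq0$ for some $m$. Then $M_\pi$ is a nonnegative integer, and with $r=n-\partial_\pi$ we have
\[
\sum_{m\ge0}\dim\pi^{K_m}\,Y^m=Y^{M_\pi}\times
\begin{cases}
(1-Y)^{-r}&\text{if $E$ is unramified},\\
(1+Y)(1-Y^2)^{-r}&\text{if $E$ is ramified and $A(-1)\ne0$},\\
(1-Y^2)^{-r}&\text{if $E$ is ramified and $A(-1)=0$}.
\end{cases}
\]
The element $\imath$ acts on every $\pi^{K_m}$ by $(-1)^\kappa\ep_\pi$. Moreover, $\pi$ has a special Bessel functional if and only if $\partial_\pi=0$. In that case
\begin{equation}\label{eq:old}
\dim\pi^{K_{M_\pi+k}}=\binom{\lfloor \f k/2\rfloor+n-1}{n-1}\qquad(k\ge0).
\end{equation}
\end{thm}

In particular, a tempered representation has a nonsplit paramodular vector exactly when it has a special Bessel functional. The same holds for standard modules. We do not give a closed criterion for a nontempered irreducible representation to have such a vector. Nor do we treat the split algebra $F\op F$, which leads to the groups of \cite{RS,Gr}.

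The proofs embed $V$ in a quadratic space of dimension $2n+2$. The sets $G/K_m$ then become the $G$-orbits on a single set of maximal lattices. Hence $\bigoplus_m\pi^{K_m}$ is a module over a spherical Hecke algebra of the larger group, and a theorem of M\oe glin and Waldspurger \cite{MW} makes it free of rank at most one for standard modules. The level of its generator is found by the doubling method.

The chain of three orthogonal groups, the norm function of sect.~\ref{sec:norm} and its factorization in Lemma \ref{lem:factor} are modelled on the unramified theory of Murase and Sugano \cite{MS}. The description of oldforms by a polynomial algebra of level-raising operators goes back to Reeder \cite{Re} for $\GL_n$.

Sect.~\ref{sec:prep} collects the results we quote and some spherical computations. In sect.~\ref{sec:groups} we construct the Hecke module. Theorem \ref{thm:1} is proved in sect.~\ref{sec:new} and Theorem \ref{thm:2} in sect.~\ref{sec:old}. In sect.~\ref{sec:gsp} we compare the case of $\PGSp_4$ with \cite{O}.

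\medskip\noindent{\bf Notation:}
\begin{itemize}
\item $\zeta$ and $\zeta_E$ are the local zeta functions of $F$ and $E$, and $b(s)=\prod_{j=1}^n\zeta(2s+2j)$.
\item The sign $\doteq$ denotes equality up to a positive constant that is independent of the complex or formal variables.
\item For an isotropic vector $e$ and $y\perp e$, the Eichler transformation is
\[n_e(y)x=x+(x,e)y-(x,y)e-Q(y)(x,e)e.\]
\item If $L$ is a lattice and $Q(L)$ generates $\p^j$, we call $\p^j$ its \emph{scale}. We put $L^\vee=\{x\mid(x,L)\subset\p^j\}$ and
\[\nu_L(g)=[L+(g-1)L^\vee:L]\]
for an isometry $g$. The group of proper isometries with $\nu_L(g)=1$ is $K(L)$.
\end{itemize}

\section{Preparations}\label{sec:prep}

\subsection{Standard modules}
For $0\le r\le n$ let $W_r=E\op\bigoplus_{i=1}^r(Fe_i\op Ff_i)$, with hyperbolic pairs $e_i,f_i$. Identify $z$ with $f_n+\delta e_n$, and put $w=f_n-\delta e_n$. Then
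\[
W_{n-1}\subset V=w^\perp\subset W_n,\qquad (w,e_n)=1,\qquad \psi_U(u)=\psi\Big(\sum_{i<n}(ue_{i+1},f_i)\Big).
\]
The stabilizer of $e_n$ in $G$ is $H=\SO(W_{n-1})$. We abbreviate $n_{e_n}(y)$ to $n(y)$.

By a \emph{standard module} of $G$ we mean a normalized induced representation
\begin{equation}\label{eq:std}
S=\tau_1|\det|^{b_1}\times\dots\times\tau_l|\det|^{b_l}\rtimes\pi_0,\qquad b_1\ge\dots\ge b_l\ge0,
\end{equation}
with $\tau_i$ and $\pi_0$ irreducible and tempered. Its local factors are those of the parameter defined by the inducing data. Every irreducible $\pi$ is a quotient of a standard module with the same factors. Call $S$ \emph{distinguished} if it has a special Bessel functional.

The next statement is \cite[Proposition 1.3]{MW} for the three pairs $(V,E)$, $(V,W_{n-1})$ and $(W_n,V)$.

\begin{thm}[M\oe glin--Waldspurger]\label{thm:MW}
Whether $S$ is distinguished depends only on $\pi_0$. Let $r\in\{n-1,n\}$, and let $\sigma=|\cdot|^{s_1}\times\dots\times|\cdot|^{s_r}\rtimes\mathbf 1_T$ be a principal series of $\SO(W_r)$ with $\Re s_1\ge\dots\ge\Re s_r\ge0$. Consider the bilinear forms on $\sigma\times S$ invariant under $H$ if $r=n-1$, and under $G$ if $r=n$. They form a space of dimension one if $S$ is distinguished, and zero otherwise.
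\end{thm}

We also use the finiteness theorem of \cite{AAG}. Let $G_1$ be reductive and $H_1$ an algebraic subgroup. Suppose that $H_1$ has finitely many orbits on each flag variety of $G_1$, and that $\mathrm{Hom}_{H_1}(\sigma,\C)$ is finite dimensional for all irreducible $\sigma$. Then $C_c^\infty(G_1/H_1)^K$ is finitely generated over the Hecke algebra of any compact open subgroup $K$. The hypotheses hold for the Gross--Prasad pairs $(G\times H,H)$ and $(\SO(W_n)\times G,G)$.

\subsection{Maximal lattices}
For $m\in\Z$ put $\La_{r,m}=\PP^m\op\bigoplus_{i\le r}(\oo e_i\op\p^{\f m}f_i)$. It is the image of $\La_{r,0}$ under a proper similitude.

\begin{lem}\label{lem:norm}
\begin{enumerate}[i)]
\item Let $E$ be ramified and $t=x/\bar x\in T$. Then $t-1$ lies in $\PP^d$ if $\ord_Ex$ is even, and in $\PP^{d-1}\setminus\PP^d$ otherwise.
\item Let $m\ge0$, $y\in\PP^{-d}$ and $y'\in E$. If $\N(y')\equiv\N(y)\bmod\p^{-\f m}$, then $y'\in Ty+\PP^{-m}$.
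\item $\SO(\La_{r,m})=T\,K(\La_{r,m})$.
\end{enumerate}
\end{lem}
\begin{proof}
i) holds because $\OO=\oo[\varrho]$ and $\varrho-\bar\varrho$ generates $\PP^d$.

ii) After multiplying by $\varrho^m$ we may take $m=0$. There is nothing to prove if $y\in\OO$. Otherwise $E$ is ramified, $y$ and $y'$ have the same valuation $-k$ with $1\le k\le d$, and $\N(y'/y)\in1+\p^k$. On the $i$-th graded piece of the unit filtration, the norm is injective for $i<d-1$ and has kernel generated by $\varrho/\bar\varrho$ for $i=d-1$ \cite[V, \S3]{Se}. Hence $y'/y\in T(1+\PP^k)$.

iii) We may take $m=0$ and $E$ ramified. An element of $\SO(\La_{r,0})$ induces an automorphism of $\La_{r,0}^\vee/\La_{r,0}=\PP^{-d}/\OO$ that preserves $\N$ modulo $\oo$. By ii) it preserves every $T$-orbit. By i) it is therefore trivial on $\PP^{1-d}/\OO$. It agrees with some $t\in T$ on $\varrho^{-d}$, and hence everywhere.
\end{proof}

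Let $r\ge1$. Let $\X_r$ be the orbit of the homothety class $[\La_{r,0}]$ under the adjoint group $\mathcal G_r=\mathrm{GSO}(W_r)/F^\times$. The stabilizer of this class is a special maximal compact subgroup. Let $U_r$ be the unipotent radical of the Borel subgroup defined by $e_1,\dots,e_r$. By the Iwasawa decomposition, the $U_r$-orbits on $\X_r$ are represented by
\[
\La(\lambda)=\PP^m\op\bigoplus_{i\le r}\big(\p^{\f m/2+\lambda_i}e_i\op\p^{\f m/2-\lambda_i}f_i\big),\qquad
\lambda\in\Gamma_r:=\Z^r+\Z(\tfrac\f2,\dots,\tfrac\f2).
\]
Here $m$ is any integer that makes the exponents integral.

Let $\HH_r=\mathrm{End}_{\mathcal G_r}\C[\X_r]$ and $\rho_r=(r,r-1,\dots,1)$. The map
\[[u\La(\lambda)]\longmapsto q^{-\langle\rho_r,\lambda\rangle}X_1^{\lambda_1}\cdots X_r^{\lambda_r}\]
identifies the Jacquet module $\C[\X_r]_{U_r}$ with $\C[\Gamma_r]$. The Satake isomorphism identifies $\HH_r$ with the subring of invariants under signed permutations, acting by multiplication.

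The positive relative coroots $\alpha$ correspond to the monomials $X_iX_j^{\pm1}$ $(i<j)$ and $X_i^\f$. Their rank one groups are $\mathrm{SL}_2(F)$ and $\mathrm{SL}_2(E)$, and we put $q_\alpha=q$ and $q_\alpha=q^\f$ respectively. These coroots form a system of type $C_r$ if $\f=2$ and of type $B_r$ if $\f=1$. In both cases $\Gamma_r$ is the full weight lattice; this is the reason for using similitudes. Consequently $\HH_r$ is a polynomial ring, and $\C[\Gamma_r]$ is free over it of rank $2^rr!$.

A character $x$ of $\Gamma_r$ defines an unramified principal series $I_r(x)$ of $\mathcal G_r$ and a maximal ideal $\mathfrak m_x\subset\HH_r$. The restriction of $I_r(x)$ to $\SO(W_r)$ is the principal series with $q^{-s_i}=X_i(x)$.

\begin{lem}\label{lem:fibre}
If $|x^\alpha|\le1$ for all $\alpha>0$, then $\C[\X_r]/\mathfrak m_x\C[\X_r]\simeq I_r(x)$. In particular, $I_r(x)$ is generated by its spherical vector.
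\end{lem}
\begin{proof}
Since $\Gamma_r$ is the weight lattice, Steinberg's theorem shows that the stabilizer of $x$ in the Weyl group is generated by reflections with $x^\alpha=1$. The rank one Plancherel density vanishes for these. Thus the principal series of the Levi subgroup defined by $|x^\alpha|=1$ has trivial $R$-group, and is irreducible \cite{Si}.

It follows that $I_r(x)$ has a unique irreducible quotient, the image of the Langlands intertwining operator. That operator multiplies the spherical vector by
\[\prod_{|x^\alpha|<1}\frac{1-q_\alpha^{-1}x^\alpha}{1-x^\alpha}\neq0\]
(see \cite{CS}). So the spherical vector generates, and the natural map from the left side to $I_r(x)$ is onto.

The left side is generated by a spherical vector, so it belongs to the Bernstein component of the unramified principal series. The Jacquet modules of both sides along $U_r$ have dimension $2^rr!$. Hence the kernel is zero.
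\end{proof}

\subsection{The norm function}\label{sec:norm}
Let $L$ be a lattice in a quadratic space $\mathcal V$. Rescaling $Q$ does not change $\nu_L$, so assume that $L$ has scale $\oo$. Give $\mathcal V^\square=\mathcal V\times\mathcal V$ the form $Q(x)-Q(x')$. The lattice
\[
L^\square=\{(x,x')\in L^\vee\times L^\vee\mid x-x'\in L\}
\]
is integral and self-dual. For a basis $(x_i)$ of $L^\vee$ put $\xi_g=\bigwedge_i(gx_i,x_i)$. The vectors $x$ with $(gx,x)\in L^\square$ form a sublattice of index $\nu_L(g)$ in $L^\vee$. Therefore
\[
\nu_L(g)=\|\xi_g\|
\]
for the norm defined by $L^\square$. In particular, $\nu_L(g^{-1})=\nu_L(g)$, and $\nu_L$ is bi-invariant under the isometries with $\nu_L=1$. It is also invariant under conjugation by $\mathrm O(L)$, and its level sets are compact.

\begin{lem}\label{lem:nu}
Let $L=\oo e\op L'\op\oo f$, where $e,f$ is a hyperbolic pair orthogonal to the lattice $L'$ of scale $\oo$. Let $h$ be an isometry of $FL'$ and $y\in FL'$. Let $t_a$ multiply $e$ by $a$ and $f$ by $a^{-1}$. Then
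\[
\nu_L(n_e(y)t_ah)=|a|^{-1}\max(1,|a|,\|y\|_h)^2\,\nu_{L'}(h),
\]
where $\|\cdot\|_h$ is the norm defined by the lattice $L'+(h-1)L'^\vee$.
\end{lem}
\begin{proof}
Write $e_\pm,f_\pm$ for the two copies of $e,f$ in $\mathcal V^\square$, and let $\mathcal Y=\{(hx,x)\mid x\in FL'\}$. We must find the norm of
\[
n_{e_+}((y,0))\,\xi,\qquad \xi=(ae_++e_-)\wedge(a^{-1}f_++f_-)\wedge\xi_h.
\]
The group $n_{e_+}(\mathcal Y)$ fixes $\xi$, so $(y,0)$ matters only modulo $\mathcal Y$.

Choose a hyperbolic basis $(u_i,u_i^*)$ of $L'^\square$ such that the $u_i$ span $\mathcal Y$ and $(y,0)\equiv cu_1^*\bmod\mathcal Y$. The map $(x,x')\mapsto x-hx'$ has kernel $\mathcal Y$ and carries $L'^\square$ onto $L'+(h-1)L'^\vee$. Hence $|c|=\|y\|_h$. Up to a scalar of absolute value $|a|^{-1}\nu_{L'}(h)$, our vector is
\[
\big((ae_++e_-)\wedge(u_1-ce_+)\big)\wedge(f_++af_-+cu_1^*)\wedge u_2\wedge u_3\wedge\cdots.
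\]
The first two factors involve disjoint sets of basis vectors, and each has norm $\max(1,|a|,|c|)$.
\end{proof}

Let $k$ be the rank of $L'$. The unit ball of $\|\cdot\|_h$ has volume $\nu_{L'}(h)\operatorname{vol}(L')$. Also, $\zeta(2s)\max(1,|a|,\|y\|_h)^{-2s}$ is the integral of $|c|^{2s}d^\times c$ over the region $|c|,|ca|,\|cy\|_h\le1$. Integrating first in $y$, we get
\begin{equation}\label{eq:step}
\iint\nu_L(n_e(y)t_ah)^{-s}|a|^{u-\frac k2}\,dy\,d^\times a
\doteq\frac{\zeta(s-\frac k2+u)\,\zeta(s-\frac k2-u)}{\zeta(2s)}\,\nu_{L'}(h)^{1-s}
\end{equation}
for $\Re s>\frac k2+|\Re u|$. This computes the Satake transform of $\nu_L^{-s}$ one hyperbolic plane at a time. We apply it twice.

First define $\Theta(X)\in\HH_{n-1}[[X]]$ by $\Theta(X)[\La]=\int_H\nu_\La(h)^{-s-n}[h\La]\,dh$. By Lemma \ref{lem:norm} iii), the Iwasawa decomposition holds with $K(\La_{r,0})$ as the compact factor. By Lemma \ref{lem:norm} i), we have $\int_T\nu_\OO(t)^{-s-1}dt\doteq\zeta_E(s+1)/\zeta(2s+2)$. Hence
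\begin{equation}\label{eq:Theta}
\Theta(X)\doteq\frac{\zeta_E(s+1)}{b(s)}\prod_{i<n}\frac1{(1-q^{-1}XX_i)(1-q^{-1}XX_i^{-1})}.
\end{equation}

Next, on any smooth representation $\pi$ of $G$, define the power series of operators
\[
D_m(X)=\operatorname{vol}(K(L_m))^{-1}\int_G\nu_{L_m}(g)^{-s-n}\pi(g)\,dg.
\]
It preserves $\pi^{K_m}$, and its constant term is the identity there. From (\ref{eq:delta}) we find
\begin{equation}\label{eq:index}
[L_m^\vee:L_m]=|2|^{-1}q^{\kappa+\f m},\qquad [L_0:L_m]=q^{(n+1)\f m}.
\end{equation}
Thus $L_0$ is maximal. Its anisotropic part has rank one if $\kappa=0$. If $\kappa=1$, it is the sum of the unramified norm form and a line of scale $\p$. In both cases $L_0^\vee/L_0\simeq\oo/2\p^\kappa$. An isometry of this module is multiplication by some $c$ with $c^2\equiv1\bmod4\p^\kappa$, so it is $\pm1$.

Therefore $\SO(L_0)=K(L_0)\cup\imath K(L_0)$, and $\nu_{L_0}(\imath)=\nu_{L_0}(-1)=q^\kappa$. For $\kappa=1$, the last integral in the recursion (\ref{eq:step}) is then proportional to $1+q^{-s-1}=\zeta(s+1)/\zeta(2s+2)$.

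Let $\pi_1$ be induced from unramified characters of the factors $\GL_1$ of a minimal Levi subgroup and the trivial character of its anisotropic factor. Let $v_1$ be its $\SO(L_0)$-fixed vector. The parameter of $\pi_1$ is a sum of unramified characters and of $\kappa$ copies of the Steinberg parameter of $\GL_2$. We conclude that
\begin{equation}\label{eq:calib}
D_0(X)v_1=\frac{L(s+\frac12,\pi_1)}{b(s)}\,v_1,\qquad N_{\pi_1}=\kappa,\qquad\ep_{\pi_1}=(-1)^\kappa.
\end{equation}
With trivial characters, the computation shows that $\nu_{L_0}^{-s-n}$ is integrable against Harish-Chandra's $\Xi$-function for $\Re s>-\frac12$. The ratio $\nu_{L_m}/\nu_{L_0}$ is bounded above and below. Hence $D_m(X)$ converges on every tempered representation for $|X|<q^{1/2}$.

\section{Nonsplit paramodular groups}\label{sec:groups}

\subsection{Orbits of lattices}
For $m\ge0$ put
\[
\La_m=n(y_0)\La_{n,m}=\oo e_n\op L_m,\qquad \La'_m=\La_{n-1,m}.
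\]
The two descriptions of $\La_m$ agree by (\ref{eq:delta}), which also gives $y_0\in\PP^{-d}$. Each class in $\X_n$ has a unique representative $\La$ with $(w,\La)=\oo$. We call it \emph{normalized}. The lattices $\La_m$ are normalized.

\begin{prop}\label{prop:orbit}
\begin{enumerate}[i)]
\item A normalized lattice containing $e_n$ lies in $H\La_m$ for a unique $m\ge0$.
\item $\X_n=\bigsqcup_{m\ge0}G[\La_m]$.
\item On $G$ we have $\nu_{\La_m}=\nu_{L_m}$, and the stabilizer of $\La_m$ in $G$ is $K_m$.
\end{enumerate}
\end{prop}
\begin{proof}
i) Let $\p^{\f m}$, $m\in\Z$, be the scale of the lattice $\La$. The vector $e_n$ is primitive in $\La$, because $(w,e_n)=1$. So the Iwasawa decomposition gives $\La=h\,n(y)\La_{n,m}$ with $h\in H$ and $y\in W_{n-1}$. Since $n(-y)w=f_n-y-(\delta+Q(y))e_n$, normalization means that
\[
(y,\La_{n-1,m})\subset\oo,\qquad\delta+Q(y)\in\p^{-\f m}.
\]
We may change $y$ modulo $\p^{-\f m}\La_{n-1,m}$, and so assume that $y\in\PP^{-m-d}$. The second condition then forces $\kappa+\f m\ge0$.

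If $m<0$, this leaves only $m=-1$ and $\f=\kappa=1$. Then $\N(y)\in-\delta(1+\p^d)$, which contradicts $\chi_E(-\delta)=-1$. Thus $m\ge0$. By Lemma \ref{lem:norm} ii), $y\in ty_0+\PP^{-m}$ for some $t\in T$, and $\La=ht\La_m$.

ii) A lattice representing a class in $\X_n$ is spanned by its isotropic vectors. So a normalized one contains an isotropic $e$ with $(w,e)=1$. By Witt's theorem some $g\in G$ takes $e$ to $e_n$, and i) applies.

iii) The orthogonal projection of $\La_m^\vee$ to $V$ is $L_m^\vee$, and $\La_m\cap V=L_m$. This gives the first claim, and with it $G\cap K(\La_m)=K(L_m)$. Outside the exceptional case, $(t-1)y_0\in\PP^{-m}$ for $t\in T$, by Lemma \ref{lem:norm} i). Then $n(y_0)tn(-y_0)\in K(\La_m)t$, and $\SO(\La_m)=TK(\La_m)$ by Lemma \ref{lem:norm} iii). In the exceptional case the stabilizer is contained in $\SO(L_0)=K(L_0)$.
\end{proof}

\subsection{Hecke theory}
For a smooth representation $\pi$ of $G$ consider the coinvariants
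\[
\M_n(\pi)=(\C[\X_n]\ot\pi)_G,\qquad\M_{n-1}(\pi)=(\C[\X_{n-1}]\ot\pi)_H.
\]
They are modules over $\HH_n$ and $\HH_{n-1}$. By Proposition \ref{prop:orbit}, the maps $v\mapsto[\La_m]\ot v$ identify
\[
\M_n(\pi)=\bigoplus_{m\ge0}\pi^{K_m}.
\]
The \emph{level} of a nonzero element is the largest $m$ at which it has a nonzero component.

\begin{prop}\label{prop:free}
Let $S$ be a standard module and $r\in\{n-1,n\}$. Then $\M_r(S)$ is free of rank one over $\HH_r$ if $S$ is distinguished, and is zero otherwise.
\end{prop}
\begin{proof}
The set $\X_r$ has at most two $\SO(W_r)$-orbits. The Hecke algebra of each is the subring of $\HH_r$ with integral exponents. Also, $S$ is generated by its finite dimensional space of fixed vectors under a small compact open subgroup. So the theorem of \cite{AAG} shows that $\M_r(S)$ is finitely generated.

By Lemma \ref{lem:fibre}, the dual of its fibre at any maximal ideal is one of the spaces in Theorem \ref{thm:MW}. Hence the fibres all have dimension one, or all have dimension zero. The module is therefore invertible or zero, and an invertible module over a polynomial ring is free.
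\end{proof}

Let $[\La]\in\X_n$, where $\La$ has scale $\p^i$ and $\La\cap Fe_n=\p^je_n$. Put $\hgt\La=j-\frac i2$. Let $\pr\La$ be the image of $\La\cap e_n^\perp$ in $e_n^\perp/Fe_n=W_{n-1}$. From now on we identify $X$ with $X_n$, so that $\HH_n\subset\HH_{n-1}[X^{\pm\f/2}]$. By transitivity of the Satake transform, the map $[\La]\mapsto(q^{-n}X)^{\hgt\La}[\pr\La]$ is $\HH_n$-linear. Hence so is the map $Z:\M_n(\pi)\to\M_{n-1}(\pi)((X^{1/2}))$ defined by
\[
Z([\La]\ot v)=\int_{H\bs G}(q^{-n}X)^{\hgt g\La}\,[\pr g\La]\ot gv\,dg.
\]

To see that this makes sense, use $g\mapsto g^{-1}e_n$ to identify $H\bs G$ with the closed set $\{e\mid Q(e)=0,\ (w,e)=1\}$. Let $q^{j(g)}$ be the norm of $g^{-1}e_n$ with respect to $\La_m$. Then $\hgt g\La_m=j(g)-\f m/2$, so each coefficient of $Z$ is an integral over a compact set. We have $j(g)\ge0$. By Proposition \ref{prop:orbit}, equality holds exactly on $HK_m$. Thus
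\begin{equation}\label{eq:lead}
Z([\La_m]\ot v)\doteq X^{-\f m/2}\big([\La'_m]\ot v+O(X)\big),\qquad v\in\pi^{K_m}.
\end{equation}

For $P\in\HH_n$ let $\deg P$ be its degree in $X$. By symmetry, the order of $P$ in $X$ is $-\deg P$, and only the constants have degree zero.

\begin{prop}\label{prop:filt}
Let $S$ be a distinguished standard module, and let $M$ be minimal with $S^{K_M}\ne0$. Then $S^{K_M}$ is spanned by one vector $v_0$, the element $\vp_0=[\La_M]\ot v_0$ generates $\M_n(S)$, and
\[
\bigoplus_{m\le M+k}S^{K_m}=\{P\vp_0\mid\deg P\le\f k/2\}\qquad(k\ge0).
\]
\end{prop}
\begin{proof}
We first show that $[\La'_m]\ot v\ne0$ for nonzero $v\in S^{K_m}$. The stabilizer of $\La'_m$ in $H$ is $TK(\La_m')$, and $K(\La'_m)\subset K(L_m)$. So the claim is clear outside the exceptional case.

In that case $[\La'_0]\ot v=0$ would mean that $T$ acts on $v$ by a nontrivial sign character. The maximal compact subgroup $K_0$ and $T$ generate an open noncompact subgroup, which contains all unipotent elements by a theorem of Tits \cite{Pr}. These would fix $v$, and $S$ would contain a unitary character. Frobenius reciprocity excludes this, because the data in (\ref{eq:std}) are tempered and $b_i\ge0$.

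By (\ref{eq:lead}), an element $\vp$ of level $m$ now has $Z\vp$ of order exactly $-\f m/2$. Since $\M_{n-1}(S)$ is torsion free and $Z(P\vp)=PZ\vp$, the element $P\vp$ has level $m+2\deg P/\f$ for $P\ne0$. Apply this to a generator of $\M_n(S)$.
\end{proof}

The map $Z$ is related to the operator $D_m$ as follows.

\begin{lem}\label{lem:factor}
For $v\in\pi^{K_m}$ we have $\Theta(X)\,Z([\La_m]\ot v)\doteq X^{-\f m/2}\,[\La'_m]\ot D_m(X)v$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:nu} to $\La_{n,m}$, with the form $\varpi^{-\f m}Q$ and with $e=e_n$, $f=\varpi^{\f m}f_n$. For $g\in G$ write
\[
n(-y_0)\,g\,n(y_0)=n_e(y)\,t_a\,h_g\,k,\qquad h_g\in H,\quad k\in K(\La_{n,m}),
\]
where $n_e$ refers to the rescaled form. Then $|a|=q^{-j(g)}\le1$ and $\pr g\La_m=h_g\La'_m$.

The left side fixes $\varpi^{\f m}n(-y_0)w$. This vector lies in $\La_{n,m}^\vee$ and has the form $f+y_1+ce$ with $y_1\in\La_m'^\vee$. As $k$ acts trivially on $\La_{n,m}^\vee/\La_{n,m}$, comparison of the components in $W_{n-1}$ gives $h_g^{-1}(y_1-y)\equiv y_1\bmod\La'_m$. Hence $\|y\|_{h_g}\le1$. Lemma \ref{lem:nu} and Proposition \ref{prop:orbit} iii) now give
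\[
\nu_{L_m}(g)=q^{j(g)}\,\nu_{\La'_m}(h_g).
\]
For $h\in H$ we may take $h_{hg}=hh_g$. Integrating first over $H$, we obtain
\[
[\La'_m]\ot D_m(X)v\doteq\int_{H\bs G}(q^{-n}X)^{j(g)}\,\Theta(X)[h_g\La'_m]\ot gv\,dg.\qedhere
\]
\end{proof}

\section{Local newform}\label{sec:new}

\subsection{The functional equation}
We recall the doubling method. Consider the cone of nonzero decomposable vectors $\xi\in\bigwedge^{2n+1}V^\square$ that represent maximal isotropic subspaces. The degenerate principal series of $\mathrm O(V^\square)$ consists of the smooth functions on this cone with $\phi(c\xi)=|c|^{-s-n}\phi(\xi)$. Its standard intertwining operator is
\[\mathcal I\phi(\xi)=\int|\langle\xi,\xi'\rangle|^{s-n}\phi(\xi')\,d\xi',\]
where the integral is over the projectivized cone and the pairing is induced by that of $V^\square$.

Fix a basis of $L_0^\vee$ to define $\xi_g$. For an irreducible representation $\pi$ of $\mathrm O(V)$ put $\mathcal Z(\phi)=\int_{\mathrm O(V)}\phi(\xi_{g^{-1}})\pi(g)\,dg$. By Lapid and Rallis \cite{LR}, these integrals are rational in $X$ for rational sections, and
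\begin{equation}\label{eq:LR}
\mathcal Z(\mathcal I\phi)=\pi(-1)\,C(s)\,\gamma(s+\tfrac12,\pi,\psi)\,\mathcal Z(\phi),
\end{equation}
where $C(s)\not\equiv0$ is independent of $\pi$. The $\gamma$-factor depends only on $\pi|_G$. It is the $\gamma$-factor of the Langlands parameter \cite{Ar,Is} of $\pi|_G$; see \cite{GS} and \cite[\S5]{GI}. We will not need the value of $C(s)$.

\begin{prop}\label{prop:FE}
Let $\pi$ be an irreducible representation of $G$, and let $0\ne v\in\pi^{K_m}$ satisfy $D_m(X)v=\eta(X)v$ and $\imath v=\epsilon v$. Then $\Phi(X)=b(s)\eta(X)/L(s+\frac12,\pi)$ is rational, and
\[
\Phi(X^{-1})\doteq\epsilon\,(-1)^\kappa\ep_\pi\,X^{N_\pi-\kappa-\f m}\,\Phi(X).
\]
\end{prop}
\begin{proof}
Extend $\pi$ to $\mathrm O(V)$ by $\pi(-1)=\epsilon$. The reflection in $\varrho^m\in E$ has $\nu_{L_m}=1$. It lies in $-\imath T$, and equals $-\imath$ if $m=0$. So it fixes $v$.

Let $\phi_s=\|\cdot\|^{-s-n}$ for the norm defined by $L_m^\square$. By (\ref{eq:index}) we have $\|\xi_g\|=q^{n\f m}\nu_{L_m}(g)$, and therefore
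\[\mathcal Z(\phi_s)v\doteq X^{n\f m}\eta(X)v.\]
The lattice $L_m^\square$ is self-dual for the form rescaled by $\varpi^{-\f m}$, so it is the image of $L_0^\square$ under a similitude with factor $\varpi^{\f m}$. The formula for $\mathcal I$ then gives
\[\mathcal I\phi_s\doteq X^{(2n+1)\f m}C_1(s)\phi_{-s},\]
where $C_1\not\equiv0$ is independent of $m$. Now (\ref{eq:LR}) reads
\[
X^{\f m}\eta(X^{-1})\doteq\epsilon\,C_2(s)\,\gamma(s+\tfrac12,\pi,\psi)\,\eta(X),
\]
with $C_2$ independent of $\pi$ and $m$. Applying this to an irreducible $\pi_1$ as in (\ref{eq:calib}), we find $C_2(s)\doteq(-1)^\kappa X^{-\kappa}b(s)/b(-s)$.
\end{proof}

\subsection{The level and the sign}
In the rest of this section $S$ is a distinguished standard module, and $M$, $v_0$, $\vp_0$ are as in Proposition \ref{prop:filt}. Put $\vp_0'=[\La'_M]\ot v_0$ and
\[
\ell(X)=\frac{L(s+\frac12,S)}{\zeta_E(s+1)},\qquad
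c(X)=\ell(X)\prod_{i<n}(1-q^{-1}XX_i)(1-q^{-1}XX_i^{-1}).
\]

\begin{prop}\label{prop:level}
We have $\kappa+\f M=N_S$ and
\begin{equation}\label{eq:Znew}
Z\vp_0\doteq X^{-\f M/2}c(X)\,\vp_0'.
\end{equation}
The element $\imath$ acts by $(-1)^\kappa\ep_S$ on every $S^{K_m}$.
\end{prop}
\begin{proof}
The line $\C v_0$ is stable under $D_M(X)$ and $\imath$. Define $\Phi$ and $\epsilon$ as in Proposition \ref{prop:FE}. Then $\Phi(0)=1$. By Lemma \ref{lem:factor} and (\ref{eq:Theta}),
\begin{equation}\label{eq:ZPhi}
Z\vp_0\doteq X^{-\f M/2}\,\Phi(X)\,c(X)\,\vp_0'.
\end{equation}

Suppose first that $S$ is irreducible and tempered. Then $\Phi$ and $\ell$ have no pole in $|X|\le1$. We claim that $\Phi(x_0)\neq0$ for $0<|x_0|\le1$.

Let $\sigma=I_{n-1}(1)$. By Lemma \ref{lem:fibre} and Theorem \ref{thm:MW} there is a nonzero $H$-invariant form $\beta$ on $\sigma\ot S$, which we also regard as a form on $\M_{n-1}(S)$. Put $\mathcal A=\C[X^{\pm\f/2}]$. Let $I$ be the representation of $\mathcal G_n$ over $\mathcal A$ induced from the stabilizer of $Fe_n$ by $\sigma$ and the universal unramified character. The submodule $I^\circ$ generated by its spherical vector is spanned over $\mathcal A$ by the functions $g\mapsto(q^{-n}X)^{\hgt g\La}[\pr g\La]$. Consider the $\mathcal A$-linear map
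\[
J:I\ot S\to\C((X^{1/2})),\qquad J(\phi\ot v)=\int_{H\bs G}\beta(\phi(g)\ot gv)\,dg.
\]
Since $\vp_0$ generates $\M_n(S)$, we have $J(I^\circ\ot S)=\mathcal A\,\beta(Z\vp_0)$.

On the other hand, $H\bs G$ is open in the variety of isotropic lines. Taking $\phi$ with small support near the base point, we can arrange $J(\phi\ot v)=1$. Choose a point of $\operatorname{Spec}\mathcal A$ above $x_0$. By Lemma \ref{lem:fibre}, the fibre of $I/I^\circ$ at this point is zero. The fixed vectors of $I$ under a compact open subgroup form a finite $\mathcal A$-module. So Nakayama's lemma gives $a\in\mathcal A$, nonzero at that point, with $a\phi\in I^\circ$. Thus $a\in\mathcal A\,\beta(Z\vp_0)$, and (\ref{eq:ZPhi}) proves the claim.

By Proposition \ref{prop:FE}, $\Phi$ now has neither a zero nor a pole in $\C^\times$. As $\Phi(0)=1$, it is constant. Using that proposition again, we get
\begin{equation}\label{eq:three}
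\Phi=1,\qquad N_S=\kappa+\f M,\qquad\epsilon=(-1)^\kappa\ep_S.
\end{equation}

For general $S$, let $b=(b_i)$ in (\ref{eq:std}) vary over $\C^l$. The trace of a function in $C_c^\infty(G)$ on $S_b$ is holomorphic in $b$. Hence $\dim S_b^{K_m}$ is constant, and $\epsilon$ and the coefficients of $\Phi$ are holomorphic. The numbers $N_{S_b}$ and $\ep_{S_b}$ are also constant. For imaginary $b$ in general position, $S_b$ is irreducible and tempered, and it is distinguished by Theorem \ref{thm:MW}. So (\ref{eq:three}) holds for all $b$.

Finally, extend $\imath$ to $W_n$ by $\imath w=-w$. It normalizes $\mathcal G_n$, $U_n$ and $G$, and it fixes all $\La(\lambda)$ and $\La_m$. Thus it commutes with $\HH_n$, and acts on $\M_n(S)=\HH_n\vp_0$ by the scalar $\epsilon$.
\end{proof}

\subsection{The Bessel function}
Let $B$ be a special Bessel functional on $S$. For $\lambda\in\Z^{n-1}$ let $\varpi^\lambda$ multiply $e_i$ by $\varpi^{\lambda_i}$ and $f_i$ by $\varpi^{-\lambda_i}$. Let $s_\lambda$ denote the Schur function. We extend it to $\lambda\in\Gamma_r$ by multiplying by powers of $(X_1\cdots X_r)^{1/2}$, and set $s_\lambda=0$ unless $\lambda_1\ge\dots\ge\lambda_r$.

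\begin{prop}\label{prop:bessel}
We have $B(v_0)\neq0$. The value $B(\varpi^\lambda v_0)$ is zero unless $\lambda_1\ge\dots\ge\lambda_{n-1}\ge0$, and
\[
\sum_\lambda q^{\langle\rho_{n-1},\lambda\rangle}B(\varpi^\lambda v_0)\,s_\lambda(X_1,\dots,X_{n-1})
=B(v_0)\prod_{i<n}\ell(X_i)\prod_{i<j<n}(1-q^{-1}X_iX_j).
\]
\end{prop}
\begin{proof}
The group $K(L_M)$ contains $\GL_{n-1}(\oo)$ and the elements $n_{e_{n-1}}(a(z+y_0))$ with $a\in\oo$. For any $a\in F$, the value of $\psi_U$ on this last element is $\psi(-a)$. This gives the vanishing statement. Denote the left side of the formula by $\mathcal B$.

Define a function on $\X_r$ by
\[
\W_r(u\La(\lambda))=\psi\Big(-\sum_{i<r}(ue_{i+1},f_i)\Big)\,q^{-\langle\rho_r,\lambda\rangle}s_\lambda(X_1,\dots,X_r),\qquad u\in U_r.
\]
By the formula of Shintani and Casselman--Shalika \cite{CS}, this is the spherical vector induced from the Whittaker model of an unramified principal series of $\GL_r$. So $\W_r$ is $\HH_r$-linear on $\C[\X_r]$. Since $U\cap H=U_{n-1}$, we obtain an $\HH_{n-1}$-linear map on $\M_{n-1}(S)$:
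\[
\Psi([\La]\ot v)=\int_{TU_{n-1}\bs H}\W_{n-1}(h\La)B(hv)\,dh.
\]
As $v$ is smooth, each value is a formal power series in the $X_i^{1/2}$ divided by a monomial. Such series form an integral domain. The Iwasawa decomposition gives
\[\Psi(\vp_0')\doteq(X_1\cdots X_{n-1})^{-\f M/2}\mathcal B.\]

\emph{Step 1: $\mathcal B\ne0$.} The module $\M_{n-1}(S)$ is free of rank one and $\vp_0'\ne0$, so it is enough to prove $\Psi\ne0$. Let $\Pi$ be the $H$-module of the functions $h\mapsto B(hv)$. We must show that $\Pi$ has a nonzero $\SO(\La'_0)$-fixed vector.

The group $\GL_{n-1}(F)U$ acts on $\langle e_1,\dots,e_n\rangle$ through the mirabolic subgroup of $\GL_n(F)$, and $B$ is invariant under the kernel. By \cite[\S5]{BZ}, the restrictions to $\GL_{n-1}(F)$ of the functions in $\Pi$ therefore include the compactly induced Gelfand--Graev representation. Restriction factors through the Jacquet module of $\Pi$ with Levi subgroup $\GL_{n-1}(F)\times T$. So this Jacquet module has $\tau\ot\mathbf 1$ as a subquotient, for every irreducible generic $\tau$.

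Choose an unramified such $\tau$ with $\tau\rtimes\mathbf 1$ irreducible, and let $\mathfrak m$ be the corresponding maximal ideal of the Bernstein centre of $H$. Some finitely generated $\Pi'\subset\Pi$ already has $\tau\ot\mathbf 1$ in its normalized Jacquet module. If $\Pi'=\mathfrak m\Pi'$, then by \cite{BD} and Nakayama's lemma an element of $1+\mathfrak m$ kills $\Pi'$. It then kills the Jacquet module, which is impossible. Hence $\Pi'$ has an irreducible quotient killed by $\mathfrak m$. This quotient is $\tau\rtimes\mathbf 1$, which is spherical.

\emph{Step 2: symmetry.} Put $\W^\circ(\La)=(q^{-n}X_n)^{\hgt\La}\W_{n-1}(\pr\La)$. Then
\[
\Psi(Z\vp_0)=\int_{TU_{n-1}\bs G}\W^\circ(g\La_M)B(gv_0)\,dg.
\]
The coefficient of each monomial is an integral over a compact set, so we may integrate first over $U_{n-1}\bs U$. This quotient is the unipotent radical of the mirabolic subgroup. The inner integral is thus the Jacquet integral from $\GL_1\times\GL_{n-1}$ to $\GL_n$. It converges for small $X_n$, and by \cite{CS}
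\[
\int_{U_{n-1}\bs U}\W^\circ(u\La)\psi_U(u)\,du\doteq\Omega\,\W_n(\La),\qquad\Omega=\prod_{i<n}(1-q^{-1}X_nX_i^{-1}).
\]
If $[g\La_M]=[u\La(\lambda)]$ with $u\in U_n$, then $\lambda_n\ge-\f M/2$. Indeed $g\La_M$ is normalized and $(w,ue_n)=1$. Hence every homogeneous component of $\Psi(Z\vp_0)$ is $\Omega\,(X_1\cdots X_n)^{-\f M/2}$ times a symmetric polynomial.

Comparing with (\ref{eq:Znew}), we see that the power series
\[
\ell(X_n)\prod_{i<n}(1-q^{-1}X_iX_n)\cdot\mathcal B
\]
is symmetric in $X_1,\dots,X_n$. Divide it by $\prod_{i\le n}\ell(X_i)\prod_{i<j\le n}(1-q^{-1}X_iX_j)$. The quotient is symmetric and independent of $X_n$, so it equals its constant term $B(v_0)$. This proves the formula, and Step 1 gives $B(v_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Pull $B$ back to the standard module $S$ of $\pi$. By Proposition \ref{prop:bessel}, the image of $v_0$ in $\pi$ is nonzero. Each $\pi^{K_m}$ is a quotient of $S^{K_m}$, so Propositions \ref{prop:filt} and \ref{prop:level} give the level, the dimension and the sign. To obtain (\ref{eq:zeta}), put $X_1=q^{1/2-s}$ and $X_i=0$ for $i>1$ in Proposition \ref{prop:bessel}.
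\end{proof}

\section{Local oldforms}\label{sec:old}

We keep $S$, $M$ and $\vp_0$ as above, and define $A$, $A_E$ and $\partial$ from $L(s,S)$ as in the introduction. For $P\in\HH_n$, write the component of $P\vp_0$ in $S^{K_M}$ as $\mu(P)\vp_0$. We will compute $\mu$ and then recover the irreducible quotient from it.

Put $t=X+X^{-1}$, $t_i=X_i+X_i^{-1}$ and $\HH^0=\C[t_1,\dots,t_n]^{S_n}$. If $E$ is unramified, then $\HH_n=\HH^0$. If $E$ is ramified, then
\[\HH_n=\HH^0\op\theta\HH^0,\qquad\theta=\prod_i(X_i^{1/2}+X_i^{-1/2}).\]
In the latter case the even and odd values of $m$ correspond to the two $\SO(W_n)$-orbits on $\X_n$. The ring $\HH^0$ preserves them and $\theta$ exchanges them. So $\mu$ vanishes on $\theta\HH^0$.

We use the Bernstein--Szeg\H o polynomials
\[
p_k=\frac{X^{-k}A(X)}{1-X^\f}+\frac{X^kA(X^{-1})}{1-X^{-\f}}
=\frac{X^{-k-1}A_E(X)-X^{k+1}A_E(X^{-1})}{X^{-1}-X}\in\C[t].
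\]
Since $\deg A\le2n$, the polynomial $p_k$ is monic of degree $k$ for $k\ge n$. For all $k\in\Z$,
\begin{equation}\label{eq:rec}
tp_k=p_{k+1}+p_{k-1},\qquad p_{k+1}-Xp_k=X^{-k-1}A_E(X).
\end{equation}
The span $\mathcal P$ of the $p_k$ with $k\ge n$ has codimension $n$ in $\C[t]$. Let $\Delta_n=\prod_{i<j\le n}(t_i-t_j)$. Multiplication by $\Delta_n$ identifies $\HH^0$ with $\bigwedge^n\C[t]$.

\begin{prop}\label{prop:mu}
For $P\in\HH^0$ we have $P\Delta_n=\mu(P)\Delta_n$ in the line $\bigwedge^n(\C[t]/\mathcal P)$.
\end{prop}
\begin{proof}
The number $\mu(P)$ is the trace on $S$ of a bi-$K_M$-invariant function of compact support. So both sides are holomorphic in the family $S_b$, and we may assume that $S$ is irreducible and tempered.

For a unitary character $x$ of $\Gamma_r$, let $\omega_x(\La,\La_1)$ be the inner product of the spherical unit vectors of $I_r(x)$ attached to $\La$ and $\La_1$. Define a hermitian form on $\M_r(S)$ by
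\[
\langle[\La]\ot v,[\La_1]\ot v_1\rangle_x=\int\omega_x(g\La,\La_1)\,(gv,v_1)\,dg.
\]
The integral is over $G$ if $r=n$, and over $H$ if $r=n-1$. It converges absolutely by \cite[Proposition 1.1]{II}. The form factors through the fibre of $\M_r(S)$ at $x$.

Write $x=(x',X_n)$. The inner product of $I_n(x)$ is an integral over the variety of isotropic lines, in which $H\bs G$ has full measure. Inserting this expression and using (\ref{eq:Znew}), we get
\[
\langle\vp_0,\vp_0\rangle_x\doteq\langle Z\vp_0,Z\vp_0\rangle_{x'}\doteq|c(X_n)|^2\langle\vp'_0,\vp'_0\rangle_{x'}.
\]
The interchange of integrals is allowed: since $|\omega_{x'}|\le\omega_1$, the whole integral is dominated by $\int_G\omega_1(g\La_M,\La_M)|(gv_0,v_0)|\,dg<\infty$.

The left side is symmetric in $X_1,\dots,X_n$. Its quotient by
\[\prod_{i\le n}|A(X_i)|^{-2}\prod_{\alpha>0}|1-q_\alpha^{-1}x^\alpha|^2\]
is symmetric and independent of $X_n$, hence constant.

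Macdonald's inversion formula \cite{Ma} says that the integral of $\omega_x(\La,\La_1)$ against the density $\prod_{\alpha>0}|1-x^\alpha|^2|1-q_\alpha^{-1}x^\alpha|^{-2}$ is a positive multiple of the Kronecker delta on $\X_n$. Applying it to $\langle P\vp_0,\vp_0\rangle_x=P(x)\langle\vp_0,\vp_0\rangle_x$, we find
\begin{equation}\label{eq:measure}
\mu(P)\doteq\int_{|X_i|=1}P\,\Delta_n^2\prod_{i\le n}\frac{|1-X_i^\f|^2}{|A(X_i)|^2}\frac{dX_i}{2\pi\sqrt{-1}X_i}.
\end{equation}

The parameter is tempered and self-dual, so $A$ has real coefficients and no zero in $|X|\le1$. If $\phi\in\C[t]$ has degree less than $k$, then
\[
\oint p_k\phi\,\frac{|1-X^\f|^2}{|A(X)|^2}\frac{dX}X=2\oint X^k\phi\,\frac{1-X^\f}{A(X)}\frac{dX}X=0.
\]
As $\Delta_n$ has degree less than $n$ in each variable, (\ref{eq:measure}) depends only on the image of $P\Delta_n$ in $\bigwedge^n(\C[t]/\mathcal P)$. Finally, $\mu(1)=1$.
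\end{proof}

Let $g\in\C[t]$ be the monic greatest common divisor of the $p_k$. By (\ref{eq:rec}) it is the greatest common divisor of any two consecutive ones. It is also the largest polynomial in $t$ that divides $A_E$ in $\C[X^{\pm1}]$. Hence $\deg g=\partial$. For ramified $E$, we have $g(-2)=0$ if and only if $A(-1)=0$.

Put $r=n-\partial$. Let $\mathrm{sp}:\HH^0\to\C[t_1,\dots,t_r]^{S_r}$ specialize $t_{r+1},\dots,t_n$ to the roots of $g$.

\begin{lem}\label{lem:rad}
The largest ideal of $\HH^0$ on which $\mu$ vanishes is $\ker(\mathrm{sp})$.
\end{lem}
\begin{proof}
Since $\mathcal P\subset g\C[t]$, the map to $\bigwedge^n(\C[t]/\mathcal P)$ factors through the contraction
\[
{\textstyle\bigwedge^n}\C[t]\to{\textstyle\bigwedge^\partial}(\C[t]/g)\ot{\textstyle\bigwedge^r}(g\C[t]).
\]
This contraction divides by the Vandermonde determinant of the last $\partial$ variables and then evaluates them at the roots of $g$. Up to a nonzero constant, it sends $P\Delta_n$ to $\mathrm{sp}(P)\Delta_r\prod_{i\le r}g(t_i)$. Thus $\mu=\mu'\circ\mathrm{sp}$, where $\mu'$ is given by the rule of Proposition \ref{prop:mu} in $r$ variables for the polynomials $p'_k=p_{k+\partial}/g$, $k\ge r$. We must show that $\mu'$ vanishes on no nonzero ideal.

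The $p_k'$ are monic of degree $k$ and satisfy the three-term recursion, and consecutive ones are coprime. Let $\mathcal R_k(\phi)$ be the sum of the residues of $\phi/(p'_kp'_{k+1})$ at the zeros of $p'_{k+1}$. The residue theorem and the congruence $p'_{k+2}\equiv-p'_k\bmod p'_{k+1}$ give $\mathcal R_{k+1}(\phi)=\mathcal R_k(\phi)$ for $\deg\phi\le2k+1$. So the $\mathcal R_k$ stabilize to a linear form $\mathcal R$ on $\C[t]$.

On polynomials of degree at most $k$, the form $\mathcal R(\phi\phi')$ is the residue pairing of $\C[t]/p'_{k+1}$ twisted by a unit. Hence it is nondegenerate there. Also, $\mathcal R(p'_k\phi)=0$ for $\deg\phi<k$. The first fact shows that $(P,P')\mapsto\mathcal R^{\ot r}(PP'\Delta_r^2)$ is nondegenerate on symmetric polynomials. The second shows that $P\mapsto\mathcal R^{\ot r}(P\Delta_r^2)$ is a multiple of $\mu'$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
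Let $S$ be the standard module of $\pi$. The module $\M_n(\pi)$ is a nonzero quotient of $\M_n(S)$. So $S$ is distinguished, and $\M_n(\pi)=\HH_n/\mathfrak a$ is generated by the image of $\vp_0$. In particular $\dim\pi^{K_M}=1$. Proposition \ref{prop:level} gives $M=M_\pi$ and the action of $\imath$. The contragredient $\pi^\vee$ has fixed spaces of the same dimensions, so $\M_n(\pi^\vee)$ is likewise generated by an element $\vp_0^\vee$ of level $M$.

Pair $\M_n(\pi)$ with $\M_n(\pi^\vee)$ by
\[
\langle[\La]\ot v,[\La_1]\ot v^\vee\rangle=\int_{\{h\in G\,\mid\, h[\La]=[\La_1]\}}\langle hv,v^\vee\rangle\,dh.
\]
This pairing is nondegenerate, and different summands $\pi^{K_m}$ are orthogonal. The operators of $\HH_n$ are self-adjoint, because $-1$ belongs to the Weyl group. Hence
\[\langle P\vp_0,P'\vp_0^\vee\rangle=\mu(PP')\langle\vp_0,\vp_0^\vee\rangle,\]
and $\mathfrak a$ is the largest ideal of $\HH_n$ on which $\mu$ vanishes.

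If $E$ is unramified, Lemma \ref{lem:rad} gives $\mathfrak a=\ker(\mathrm{sp})$. If $E$ is ramified, it gives
\[
\mathfrak a=\ker(\mathrm{sp})\op\theta\{P\in\HH^0\mid\mathrm{sp}(\theta^2P)=0\}.
\]
Here $\theta^2=\prod_i(t_i+2)$. So the second summand is $\theta\ker(\mathrm{sp})$ if $A(-1)\ne0$, and $\theta\HH^0$ if $A(-1)=0$.

The symmetric polynomials of degree at most $k$ in each variable are spanned by products of at most $k$ elementary symmetric functions. Hence $\mathrm{sp}$ maps this space in $n$ variables onto the same space in $r$ variables. The latter has dimension $\binom{k+r}{r}$. Proposition \ref{prop:filt} now yields the three generating series.

We also see that $\partial_\pi=0$ if and only if $\mathfrak a=0$. Suppose that $\pi$ has a special Bessel functional. Then $\Psi\circ Z$ factors through $\M_n(\pi)$, and $\Psi(Z(P\vp_0))=P\,\Psi(Z\vp_0)\neq0$ for $P\ne0$. So $\mathfrak a=0$.

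Suppose that it has none. Then the special Bessel functional of $S$ is nonzero on the kernel of $S\to\pi$, and induces one on an irreducible subquotient of that kernel. By Theorem \ref{thm:1} the kernel has a nonzero $K_m$-fixed vector for some $m$. So $\mathfrak a\neq0$.
\end{proof}

\section{The case of \texorpdfstring{$\PGSp_4$}{PGSp(4)}}\label{sec:gsp}

Let $n=2$ and $\kappa=0$, so that $G=\PGSp_4(F)$ and $L(s,\pi)$ is the spinor $L$-factor. We first identify our groups with those of \cite[\S4]{O}.

An element $g\in G$ lies in $K(L_m)$ if and only if $(g,1)$ preserves the self-dual lattice $L_m^\square$. Equivalently, $g$ lifts to a unit of the even Clifford order of $(L_m,\varpi^{-\f m}Q)$; compare \cite[Lemma 2.6]{MP}.

In the notation of \cite{O}, take $E\op Fz$ to be the space of Hankel matrices with the determinant form, and $z+y_0=\mathfrak v\upsilon$. The even Clifford algebra of $V$ is $\mathrm M_2(\mathrm M_2(F))$. The order is generated by the upper right block $\PP^{-m}+\oo\mathfrak v\upsilon$ and the lower left block $\PP^m+\p^{\f m}\mathfrak v\upsilon$. It is therefore
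\[
\begin{bmatrix}R_m&\varrho^{-m}R_m\\ \varrho^mR_m&R_m\end{bmatrix},\qquad R_m=\OO+\PP^m\mathfrak v\upsilon.
\]
After conjugation by $\mathrm{diag}(\mathfrak v^{-1},1)$, this is the order that defines Okazaki's complete paramodular group of principal level $m$, denoted there by $K_{2m}$.

On vectors fixed by this group, his canonical Piatetski-Shapiro integral $Z_m(s,\beta)$ is $\zeta_E(s+\frac12)$ times the integral in (\ref{eq:zeta}); see \cite[\S4.1]{O}. Theorem \ref{thm:1} thus gives
\[
Z_{M_\pi}(s,\beta^{new})=L(s,\pi),\qquad\beta^{new}(g)=B(gv)/B(v),
\]
for every irreducible $\pi$ with a nonsplit special Bessel model. For Saito--Kurokawa representations this is the conclusion of \cite[\S5.3]{O}. Our statements differ from those printed in \cite{O} at three points.

\begin{enumerate}[i)]
\item For $SK(\tau)$ with $\tau$ ramified, the zeta integral displayed in Theorem 1 of \cite{O} is that of the strict newform of \cite[\S5.1]{O}, which is fixed by a different group. The value for the complete paramodular newform is (\ref{eq:zeta}).

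\item For ramified $E$ one must adjoin $T$ to obtain uniqueness. Let $\xi$ be the nontrivial unramified quadratic character of the similitude factor. For $m\ge1$ it is trivial on $K(L_m)$ and nontrivial on $T$, so
\[\pi^{K(L_m)}=\pi^{K_m}\op(\pi\ot\xi)^{K_m}.\]
For an irreducible principal series of positive conductor, both summands are nonzero at $m=M_\pi$.

\item Formula (\ref{eq:old}) gives $\lfloor k/2\rfloor+1$ for ramified $E$, as in \cite[\S6]{O}. For unramified $E$ it gives $k+1$ instead. The case $k=1$ can be checked directly for odd $q$. An unramified $SK(\tau)$ with $\tau$ tempered is induced from a character of the Siegel parabolic subgroup. The dimension of its $K_1$-fixed space is the number of orbits of $\SO_4^-(\mathbb F_q)$ on the isotropic lines in $\mathbb F_q^5$, which is two.
\end{enumerate}

\end{document}
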